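\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\expo}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\mom}{\mathrm{m}_2}
\newcommand{\KL}[2]{\mathrm{D}_{\mathrm{KL}}\left(#1\,\|\,#2\right)}

\title{A short proof of uniform-in-time propagation of chaos for the unbiased exchange model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

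\tableofcontents

\begin{abstract}
In the unbiased exchange model, $N$ agents pass single dollars to one another at random. Cao and Jabin \cite{CJ} showed that the empirical distribution of wealth stays close for all times to the solution of a limiting system of ordinary differential equations, with an error that is logarithmic in $N$, both in $\ell^1$ and in relative entropy. We give an elementary proof of this theorem, which needs only second moments and yields an algebraic error. The proof rests on the fact that the difference between the tails of two solutions obeys the forward equation of a Markov chain. The same fact gives exponential convergence of the limiting system to its geometric equilibrium when the initial datum has an exponential moment.
\end{abstract}

\noindent {\bf Key words: Econophysics, Zero-range process, Propagation of chaos, Wasserstein distance, Relative entropy}

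\section{Introduction}

\subsection{Background and main results}

Fix $\mu\in\mathbb N_+$ and let $N$ agents share $N\mu$ dollars. Writing $S_i(t)$ for the wealth of agent $i$, the configuration $S(t)$ belongs to the finite set
\[
\Omega=\{S\in\mathbb N^N \mid S_1+\cdots+S_N=N\mu\}.
\]
Each ordered pair $(i,j)$ with $i\neq j$ carries an independent Poisson clock of rate $1/N$, and a ring of this clock triggers the move
\begin{equation}\label{eq:model}
(S_i,S_j)\ \longrightarrow\ (S_i-1,S_j+1)\qquad(\text{if } S_i\geq1).
\end{equation}
This dynamics, proposed in \cite{DY}, is called the \textbf{unbiased exchange model} in \cite{CM,CJ} and the mean-field zero-range process in \cite{Graham,MS}. We are interested in the empirical distribution $\q(t)$, whose coordinates are $q_n(t)=\#\{i\mid S_i(t)=n\}/N$. It takes values in the set $V_\mu$ of probability mass functions on $\mathbb N$ with mean $\mu$.

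As $N\to\infty$, the evolution of $\q$ is approximated by the system of ODEs
\begin{equation}\label{eq:ode}
p_n'=\begin{cases}
p_1-r\,p_0 & \text{if } n=0,\\
p_{n+1}+r\,p_{n-1}-(1+r)\,p_n & \text{if } n\geq1,
\end{cases}
\qquad r=1-p_0 .
\end{equation}
Its equilibrium in $V_\mu$ is the geometric distribution
\[
p_n^*=(1-r^*)(r^*)^n,\qquad r^*=\frac{\mu}{1+\mu}.
\]
The only fact about the model that we take from the literature is the following standard well-posedness statement, see \cite[Sections 2.1 and 2.2]{MS}.

\begin{lemma}\label{lem:wp}
For each $\p(0)\in V_\mu$, the system \eqref{eq:ode} has a unique global solution in $\ell^1$, and this solution stays in $V_\mu$. Moreover, $\p(t)$ is the law at time $t$ of a birth-and-death process on $\mathbb N$ with birth rate $r(t)\leq1$ and death rate $1$.
\end{lemma}

The number of births before time $t$ is dominated by a Poisson variable of mean $t$. Hence a second or exponential moment that is finite at $t=0$ remains bounded on bounded time intervals. Throughout, $\|\cdot\|$ is the $\ell^1$ norm, $x^\pm=\max(\pm x,0)$, and
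\[
\mom(\f)=\sum_{n\geq0}n^2f_n,\qquad \KL{\f}{\g}=\sum_{n\geq0}f_n\log\frac{f_n}{g_n}.
\]

The approximation of $\q(t)$ by $\p(t)$, known as propagation of chaos \cite{Sznitman}, was established on bounded time intervals in \cite{Graham,MS,CM}. The main theorem of Cao and Jabin \cite[Theorem 1]{CJ} removes the restriction on time. It states that for all $t>0$,
\begin{equation}\label{eq:CJ}
\E\,\|\q(t)-\p(t)\|^2\leq\frac{C}{1+\log N},\qquad
\E\,\KL{\q(t)}{\p(t)}\leq C\,\frac{\log\log N}{1+\log N}.
\end{equation}
Their proof combines an entropy dissipation inequality for the $N$-agent system, a large deviation bound on $q_0$, the propagation of exponential moments, and inequalities of logarithmic Sobolev type. We know of no other proof of \eqref{eq:CJ}. For the related poor-biased model, a uniform estimate was obtained by coupling in \cite{CC}.

The initial data are left implicit in the statement of \cite[Theorem 1]{CJ}. The proof given there uses bounded exponential moments for $\p$ and $\q$ (Corollary 2.2 and Lemma 3.4 of \cite{CJ}), as well as the finite-time bound $\E\|\q(t)-\p(t)\|^2\leq C\expo^{Ct}/N$. At $t=0$, these imply that for some constant $M$,
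\begin{equation}\label{eq:hyp}
\mom(\p(0))\leq M,\qquad \E\,\mom(\q(0))\leq M,\qquad \E\,\|\q(0)-\p(0)\|^2\leq\frac MN .
\end{equation}
We assume nothing more.

\begin{theorem}\label{thm:main}
Let $\p(0)\in V_\mu$ and the (possibly random) configuration $S(0)\in\Omega$ satisfy \eqref{eq:hyp}. There is a constant $C$, depending only on $\mu$ and $M$, such that for all $t>0$ and $N\geq1$,
\begin{equation}\label{eq:main1}
\E\,\|\q(t)-\p(t)\|^2\leq\frac{C}{N^{1/4}}
\end{equation}
and
\begin{equation}\label{eq:main2}
\E\,\KL{\q(t)}{\p(t)}\leq C\,\frac{\log(2N)}{N^{1/16}}+
\begin{cases}
\E\,\KL{\q(0)}{\p(0)} & \text{if } t<N^{-2},\\
0 & \text{if } t\geq N^{-2}.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \eqref{eq:CJ}. This is clear for the first bound. The second bound, which is meaningful for $N\geq3$, follows from \eqref{eq:main2} provided it holds at $t=0$. This proviso is necessary, since Fatou's lemma gives
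\[
\E\,\KL{\q(0)}{\p(0)}\leq\liminf_{t\downarrow0}\E\,\KL{\q(t)}{\p(t)}.
\]
The initial entropy vanishes when $\p(0)=\q(0)$, for instance when every agent starts with $\mu$ dollars.
\end{remark}

The paper \cite{CJ} also proves that $\KL{\p(t)}{\p^*}\leq C\expo^{-c\sqrt t}$ for data with an exponential moment. Exponential decay had been obtained by Graham \cite{Graham} when $\p(0)$ is concentrated at $\mu$. Neither result is needed for Theorem \ref{thm:main}, but our method gives the following with little extra work.

\begin{theorem}\label{thm:exp}
If $\p(0)\in V_\mu$ and $\sum_nK^np_n(0)<\infty$ for some $K>1$, then there are $C,\kappa>0$, depending on $\p(0)$, such that $\KL{\p(t)}{\p^*}\leq C\expo^{-\kappa t}$ for all $t\geq0$.
\end{theorem}

\subsection{Ideas behind the proof of main results}

We measure distances through the tails $\sum_{k\geq n}p_k$. The difference between the tails of two solutions of \eqref{eq:ode} solves a linear equation that does not increase the $\ell^1$ norm (Lemma \ref{lem:kato}). This has two consequences. First, testing the equation against the weights $1$ and $n$ shows that $\p(t)$ is within $O(t^{-1/2})$ of $\p^*$, with a constant controlled by the second moment of the datum (Proposition \ref{prop:decay}). Second, the noise in the $N$-agent system is never amplified, so that $\q$ follows the ODE over any time window of length $T$ up to an error $O(T^{3/2}N^{-1/2})$ (Lemma \ref{lem:window}).

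To reach a large time $t$, we restart the ODE from $\q(t-T)$ with $T=N^{1/4}$. This only requires a uniform bound on the second moment of $\q$, which a short coupling argument provides (Lemma \ref{lem:moment}). The entropic estimate then follows from a pointwise lower bound on $p_n(t)$ (Lemma \ref{lem:lower}). In particular, we never differentiate an entropy, and we need no concentration estimate for $q_0$.

Several of these devices are classical. That conservative order-preserving flows are nonexpansive in $L^1$ is the principle of Crandall and Tartar \cite{CT}. Weighted $\ell^1$ norms of tails serve as Lyapunov functions for mean-field queues in \cite{Mitz}. Tails and contraction estimates are also used in \cite{EV,ES} for exchange-driven growth equations, a family that includes \eqref{eq:ode}. The martingale decomposition in Lemma \ref{lem:window} is the usual one, as in \cite[Section 2.1]{MS}, and Lemma \ref{lem:moment} uses the basic coupling of zero-range processes \cite{Andjel}. Combining a finite-time error with the stability of the limit is a well-known route to uniform estimates, see \cite{DG,SS}. The steps that we have not seen elsewhere are the Lyapunov function in Proposition \ref{prop:decay} and the quadratic inequality in Lemma \ref{lem:moment}.

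\section{Quantitative contraction estimates}\label{sec:ode}

In this section we study the ODE system \eqref{eq:ode} on its own. Except in section \ref{subsec:exp}, the letters $C$ and $c$ denote positive constants that depend only on $\mu$ and $M$.

\subsection{A linear equation for the tails}

For $\f\in V_\mu$ and $n\geq1$, set
\[
u_n[\f]=\sum_{k\geq n}f_k,\qquad F_n[\f]=(1-f_0)\,f_{n-1}-f_n .
\]
Summing the first $n$ equations of \eqref{eq:ode} gives $\frac{\dd}{\dd t}u_n[\p]=F_n[\p]$.

Given $\f,\g\in V_\mu$, let $w=u[\f]-u[\g]$, with the convention $w_0=0$. We write $\W(\f,\g)=\|w\|$, which is the Wasserstein distance of order one. Since $f_n-g_n=w_n-w_{n+1}$, and since $\sum_{n\geq1}w_n=\mu-\mu=0$, we have
\begin{equation}\label{eq:W}
\|\f-\g\|\leq2\,\W(\f,\g),\qquad \W(\f,\g)=2\sum_{n\geq1}w_n^+=2\sum_{n\geq1}w_n^- .
\end{equation}
With $a=1-f_0$, we also have
\[
F_n[\f]-F_n[\g]=a\,(f_{n-1}-g_{n-1})+w_1\,g_{n-1}-(f_n-g_n).
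\]
In other words,
\begin{equation}\label{eq:A}
F[\f]-F[\g]=A_{a,\g}\,w,\qquad
(A_{a,\g}\,w)_n:=a\,w_{n-1}-(1+a)\,w_n+w_{n+1}+g_{n-1}\,w_1 .
\end{equation}
Note that $\|A_{a,\g}\,w\|\leq4\|w\|$ for every $w\in\ell^1$. This operator is the forward generator of a walk on $\{1,2,\ldots\}$ that steps up at rate $a$ and down at rate $1$, and that is sent to site $n$ with probability $g_{n-1}$ whenever it would reach $0$.

\begin{lemma}\label{lem:kato}
Let $a(t)\in[0,1]$ and $\g(t)\in V_\mu$, and let $w_n(t)$, $n\geq1$, be locally absolutely continuous functions solving $w'=A_{a,\g}\,w+b$. Let $\omega_n$ be one of the weights $1$, $n$ or $z^n$ with $z>1$, and suppose that $\sum_{n\geq1}\omega_n(|w_n|+|b_n|+g_{n-1})$ is locally bounded in time. Then for almost every $t$,
\begin{equation}\label{eq:kato}
\begin{aligned}
\frac{\dd}{\dd t}\sum_{n\geq1}\omega_nw_n^+\leq{}&\sum_{n\geq1}\big(a\,\omega_{n+1}-(1+a)\,\omega_n+\omega_{n-1}\big)\,w_n^+\\
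&+w_1^+\Big(\sum_{n\geq1,\,w_n>0}\omega_n\,g_{n-1}-\omega_0\Big)+\sum_{n\geq1}\omega_nb_n^+ .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:contraction}
\frac{\dd}{\dd t}\|w\|\leq-|w_1|\sum_{n\geq1,\,w_nw_1\leq0}g_{n-1}+\|b\| .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $t$,
\[
(w_n^+)'=\one_{\{w_n>0\}}\,w_n'\leq a\,w_{n-1}^+-(1+a)\,w_n^++w_{n+1}^++\one_{\{w_n>0\}}\,g_{n-1}\,w_1^++b_n^+ .
\]
Multiplying by $\omega_n$, summing over $n\geq1$ and shifting indices gives \eqref{eq:kato}. The sum is locally Lipschitz and may be differentiated term by term, because $\sum_n\omega_n|w_n'|$ is locally bounded. For \eqref{eq:contraction}, take $\omega_n=1$ and add the inequalities for $w$ and $-w$.
\end{proof}

\subsection{The algebraic decay estimate}

\begin{proposition}\label{prop:decay}
Every solution of \eqref{eq:ode} in $V_\mu$ satisfies, for all $t>0$,
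\[
\W(\p(t),\p^*)^2\leq16\,\mu\,(1+\mu)\,\frac{\mom(\p(0))}{t}.
\]
\end{proposition}

\begin{proof}
We may assume that $\mom(\p(0))<\infty$. Since $F[\p^*]=0$, the sequence $w=u[\p]-u[\p^*]$ solves $w'=A_{r,\p^*}w$. Put
\[
X=\sum_{n\geq1}w_n^+=\tfrac12\,\W(\p,\p^*),\qquad Y=\sum_{n\geq1}n\,w_n^+ .
\]
The key point is that $w_n^-\leq u_n[\p^*]=(r^*)^n=\mu\,p^*_{n-1}$. By \eqref{eq:W}, this gives
\[
X=\sum_{n\geq1}w_n^-\leq\mu\sum_{n\geq1,\,w_n\leq0}p^*_{n-1}\leq\mu .
\]
We now apply \eqref{eq:kato} with $\omega_n=1$ and with $\omega_n=n$. Using $r=r^*+w_1$ and $X\leq\mu$, we find
\[
X'\leq-\frac{w_1^+X}{\mu},\qquad
Y'\leq-(1-r)\,X+(1+\mu)\,w_1^+\leq-\frac{X}{1+\mu}+3\mu\,w_1^+ .
\]
The terms in $w_1^+$ cancel in the following combination:
\[
\big(XY+3\mu^2X\big)'\leq X\,Y'+3\mu^2X'\leq-\frac{X^2}{1+\mu}.
\]
As $X$ is non-increasing, integration yields
\[
t\,X(t)^2\leq(1+\mu)\,X(0)\,\big(Y(0)+3\mu^2\big).
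\]
To conclude, observe that $X(0)\leq\mu$, that $\mu^2\leq\mom(\p(0))$, and that $Y(0)\leq\sum_k\frac{k(k+1)}2\,p_k(0)\leq\mom(\p(0))$.
\end{proof}

\subsection{A lower bound on $p_n(t)$}

To pass from $\ell^1$ to relative entropy, we will use the elementary inequality
\begin{equation}\label{eq:KL}
\KL{\f}{\g}\leq\sum_{n:\,f_n>g_n}(f_n-g_n)\Big(1+\log\frac1{g_n}\Big).
\end{equation}
Indeed, the indices with $f_n\leq g_n$ contribute non-positive terms. For the other indices, write $f_n=(f_n-g_n)+g_n$, and use $\log(f_n/g_n)\leq\log(1/g_n)$ on the first part and $g_n\log(f_n/g_n)\leq f_n-g_n$ on the second. We therefore need to bound $p_n(t)$ from below.

\begin{lemma}\label{lem:lower}
Assume that $\p(0)\in V_\mu$ and $\mom(\p(0))\leq M$. For all $t>0$, $N\geq1$ and $0\leq n\leq N\mu$,
\[
1+\log\frac1{p_n(t)}\leq C\,(1+n)\,\log\frac{2N}{\min(t,1)} .
\]
\end{lemma}

\begin{proof}
We first bound $r$ from below. The Cauchy--Schwarz inequality gives $r(0)\geq\mu^2/M$, and $r'=rp_0-p_1\geq-r$, so $r(t)\geq\expo^{-t}\mu^2/M$. For $t\geq C$, Proposition \ref{prop:decay} gives $|r(t)-r^*|\leq\W(\p(t),\p^*)\leq r^*/2$. Hence $r(t)\geq c$ for all $t\geq0$, with $c\leq1$.

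Let $\tau=\min(t,1)$ and $s=t-\tau$. By Markov's inequality, there is some $m\leq2\mu$ with $p_m(s)\geq1/(4\mu+2)$. By \eqref{eq:ode}, the functions $y_n(\theta)=\expo^{2\theta}p_n(s+\theta)$ satisfy $y_n'\geq c\,(y_{n-1}+y_{n+1})$, where $y_{-1}=0$. Induction on $k=|n-m|$ shows that $y_n(\theta)\geq p_m(s)\,(c\theta)^k/k!$. For $n\leq N\mu$ we have $k\leq2N\mu$ and $k\leq n+2\mu$, whence
\[
p_n(t)\geq\frac{\expo^{-2}}{4\mu+2}\Big(\frac{c\,\tau}{2N\mu}\Big)^{n+2\mu}.
\]
Taking logarithms finishes the proof.
\end{proof}

\begin{remark}
Starting from a level $m\leq2\mu$ that carries a fixed amount of mass is also how $p_0$ is bounded from below in \cite[Lemma 3]{MS} and \cite[Proposition 2.1]{CJ}.
\end{remark}

\subsection{The exponential decay estimate}\label{subsec:exp}

This subsection is not used in the proof of Theorem \ref{thm:main}. The argument is a differential form of the proof of Harris' theorem in \cite{HM}.

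\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $w=u[\p]-u[\p^*]$. Fix $r_0\in(r^*,1)$ and $z\in(1,K]$ with $zr_0<1$, and put $B=\sum_{n\geq1}z^n|w_n|$, which is locally bounded in time. By Proposition \ref{prop:decay}, there is $t_0$ such that $r(t)\leq r_0$ for $t\geq t_0$. For such $t$, applying \eqref{eq:kato} to $w$ and $-w$ with $\omega_n=z^n$ gives
\[
B'\leq-2\gamma B+L\,|w_1|,\qquad 2\gamma=(z-1)\Big(\frac1z-r_0\Big),\qquad L=\sum_{n\geq1}z^np^*_{n-1}<\infty .
\]
If $L|w_1|\leq\gamma B$, then $B'\leq-\gamma B$, while $\|w\|'\leq0$ by \eqref{eq:contraction}.

Suppose instead that $L|w_1|>\gamma B$. Since $\sum_nw_n=0$, the entries whose sign is opposite to that of $w_1$ have total modulus at least $|w_1|$. If $m$ is the first index of such an entry, then $z^m|w_1|\leq B<L|w_1|/\gamma$. So $m$ is bounded independently of $t$, and \eqref{eq:contraction} gives $\|w\|'\leq-c\,|w_1|$ for a constant $c>0$.

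In both cases $\big(B+\frac Lc\|w\|\big)'\leq-\gamma B$. As $\|w\|\leq B$, Gronwall's lemma yields $B(t)\leq C\expo^{-\kappa t}$. Finally, \eqref{eq:KL} shows that
\[
\KL{\p}{\p^*}\leq C\sum_{n\geq0}(1+n)\,|w_n-w_{n+1}|\leq CB.\qedhere
\]
\end{proof}

\section{Uniform-in-time propagation of chaos}\label{sec:poc}

We now turn to the $N$-agent system \eqref{eq:model}, and assume \eqref{eq:hyp} from here on.

\subsection{Propagating second moments}

\begin{lemma}\label{lem:moment}
For all $t\geq0$ and $N\geq1$, we have $\E\,\mom(\q(t))\leq C$.
\end{lemma}

\begin{proof}
The jump rates are symmetric, so the uniform law on $\Omega$ is stationary. Let $\bar S$ be a copy of the dynamics started from this law and driven by the same clocks as $S$. Counting the elements of $\Omega$ gives
\[
\E\binom{\bar S_i}{2}=\binom{N\mu+N-1}{N+1}\Big/\binom{N\mu+N-1}{N-1}=\frac{N\mu\,(N\mu-1)}{N(N+1)}\leq\mu^2,
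\]
so that $\E\,\bar S_i(t)^2\leq3\mu^2$ for all $i$ and $t$.

Let $\Delta=S-\bar S$. A ring of the clock $(i,j)$ changes $\Delta$ only if exactly one of $S_i$ and $\bar S_i$ is zero. In that case $|\Delta_i|\geq1$, and with $\sigma=\operatorname{sign}\Delta_i$ the pair $(\Delta_i,\Delta_j)$ becomes $(\Delta_i-\sigma,\Delta_j+\sigma)$. Thus $\sum_k\Delta_k^2$ changes by $2-2|\Delta_i|+2\sigma\Delta_j$. Since $\sum_{j\neq i}\Delta_j=-\Delta_i$, the sum of these changes over $j\neq i$ is
\[
2\,(N-1)\,(1-|\Delta_i|)-2\,|\Delta_i|\leq0 .
\]
Therefore $\E\sum_k\Delta_k(t)^2$ is non-increasing, and
\[
\E\,\mom(\q(t))\leq\frac2N\,\E\sum_k\bar S_k(t)^2+\frac2N\,\E\sum_k\Delta_k(0)^2\leq6\mu^2+4\,(M+3\mu^2).\qedhere
\]
\end{proof}

\begin{remark}
This lemma takes the place of the exponential moment bounds in \cite[Section 3.2]{CJ} and \cite[Section 3.1]{MS}, both of which go through a large deviation estimate for $q_0$.
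\end{remark}

\subsection{Following the ODE over a time window}

\begin{lemma}\label{lem:window}
For $0\leq s\leq t$, there is a random variable $\xi_{s,t}$ with $\E\,\xi_{s,t}^2\leq C\,(1+t-s)^3/N$ such that every (possibly random) solution $\tilde\p$ of \eqref{eq:ode} on $[s,t]$ with values in $V_\mu$ satisfies
\[
\W(\q(t),\tilde\p(t))\leq\W(\q(s),\tilde\p(s))+\xi_{s,t}.
\]
\end{lemma}

\begin{proof}
When the clock $(i,j)$ rings, $u_n[\q]$ changes by
\[
\frac1N\,\one_{\{S_i\geq1\}}\big(\one_{\{S_j=n-1\}}-\one_{\{S_i=n\}}\big).
\]
Multiplying by the rate $1/N$ and summing over all pairs $(i,j)$ gives $F_n[\q]$. Removing the diagonal $i=j$ adds the correction $e_n=(q_n-\one_{\{n\geq2\}}\,q_{n-1})/N$, for which $\|e\|\leq2/N$. By Dynkin's formula,
\[
u[\q(t)]=u[\q(s)]+\int_s^t\big(F[\q]+e\big)\,\dd\theta+Z(t),
\]
where each $Z_n$ is a martingale with $Z_n(s)=0$, and $Z_n\equiv0$ for $n>N\mu+1$. Summing the squared jumps in the same way shows that
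\[
\E\,Z_n(t)^2\leq\frac1N\int_s^t\E\,(q_{n-1}+q_n)\,\dd\theta .
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:moment} then give
\begin{equation}\label{eq:Z}
\E\,\|Z(t)\|^2\leq\frac{\pi^2}{6}\sum_{n\geq1}n^2\,\E\,Z_n(t)^2\leq C\,\frac{t-s}{N}.
\end{equation}

Now fix a realization. The coordinates of $y=u[\q]-u[\tilde\p]-Z$ are absolutely continuous, and by \eqref{eq:A},
\[
y'=Ay+(AZ+e),\qquad A=A_{1-q_0,\tilde\p}.
\]
Hence \eqref{eq:contraction} gives $\|y\|'\leq4\|Z\|+2/N$. The claimed inequality follows with
\[
\xi_{s,t}=\|Z(t)\|+4\int_s^t\|Z(\theta)\|\,\dd\theta+\frac{2\,(t-s)}{N},
\]
and the bound on $\E\,\xi_{s,t}^2$ follows from \eqref{eq:Z} and Minkowski's inequality.
\end{proof}

\subsection{Uniform propagation of chaos}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the two estimates in turn.

\smallskip
$\bullet$ \emph{The $\ell^1$ estimate.} Let $\delta=\|\q(0)-\p(0)\|$. The quantity $u_n[\p(0)]-u_n[\q(0)]$ is at most $\delta$, and it is at most $M/n^2$ by Markov's inequality. So by \eqref{eq:W},
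\[
\W(\q(0),\p(0))\leq2\int_0^\infty\min\Big(\delta,\frac M{x^2}\Big)\,\dd x=4\sqrt{M\delta},
\]
and \eqref{eq:hyp} yields $\E\,\W(\q(0),\p(0))^2\leq CN^{-1/2}$.

Set $T=N^{1/4}$. If $t\leq T$, Lemma \ref{lem:window} with $s=0$ and $\tilde\p=\p$ gives
\[
\E\,\W(\q(t),\p(t))^2\leq C\Big(\frac1{\sqrt N}+\frac{T^3}N\Big)\leq\frac{C}{N^{1/4}}.
\]
If $t>T$, let $s=t-T$ and let $\tilde\p$ be the solution of \eqref{eq:ode} with $\tilde\p(s)=\q(s)$. Then
\[
\W(\q(t),\p(t))\leq\xi_{s,t}+\W(\tilde\p(t),\p^*)+\W(\p^*,\p(t)).
\]
Applying Proposition \ref{prop:decay} to $\tilde\p$ and to $\p$, and then Lemma \ref{lem:moment}, we obtain
\[
\E\,\W(\q(t),\p(t))^2\leq C\Big(\frac{T^3}N+\frac{\E\,\mom(\q(s))}{T}+\frac MT\Big)\leq\frac{C}{N^{1/4}}.
\]
In view of \eqref{eq:W}, this proves \eqref{eq:main1}.

\smallskip
$\bullet$ \emph{The entropic estimate.} Since $q_n=0$ for $n>N\mu$, \eqref{eq:KL} and Lemma \ref{lem:lower} give
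\begin{equation}\label{eq:KLq}
\KL{\q(t)}{\p(t)}\leq C\,\log\frac{2N}{\min(t,1)}\,\sum_{n\geq0}(1+n)\,\big(q_n(t)-p_n(t)\big)^+ .
\end{equation}
If $t\geq N^{-2}$, the logarithm is at most $3\log(2N)$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:moment} and \eqref{eq:main1}, the expectation of the sum is at most
\[
\Big(\E\sum_{n\geq0}(1+n)^2q_n(t)\Big)^{1/2}\Big(\E\,\|\q(t)-\p(t)\|\Big)^{1/2}\leq\frac{C}{N^{1/16}} .
\]
This proves \eqref{eq:main2} for $t\geq N^{-2}$.

Finally, let $t<N^{-2}$. From $p_n'\geq-2p_n$ we get $p_n(t)\geq\expo^{-2t}p_n(0)$. So if no clock has rung by time $t$, then
\[
\KL{\q(t)}{\p(t)}\leq\KL{\q(0)}{\p(0)}+2t .
\]
The complementary event has probability at most $Nt$. On it we use \eqref{eq:KLq}, where the sum is at most $1+\mu$. Altogether,
\[
\E\,\KL{\q(t)}{\p(t)}\leq\E\,\KL{\q(0)}{\p(0)}+2t+C\,Nt\,\log\frac{2N}t .
\]
Since $t\log(1/t)\leq4\,t^{3/4}$ and $t<N^{-2}$, the last two terms are at most $C\log(2N)/\sqrt N$. This completes the proof of \eqref{eq:main2}.
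\end{proof}

\section{Conclusion}

We have shown that uniform-in-time propagation of chaos for the unbiased exchange model follows from the linear equation \eqref{eq:A} for the tails and a second moment bound. This recovers the main theorem of \cite{CJ} under weaker moment assumptions and with algebraic rates. We have not tried to optimize the exponents. The size of the fluctuations on bounded time intervals suggests that \eqref{eq:main1} should hold with the rate $1/N$ for well-prepared data, but we do not prove this. The argument depends on the monotonicity of the exchange rule, so models in which richer agents give less often, such as the rich-biased model of \cite{CM}, would need other ideas.

\end{document}
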